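\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\title{Nonparametric estimation of optimal monotone transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ordinal optimal scaling transforms each variable monotonically so as to maximize a
correlation or an eigenvalue. We determine its large sample behavior when the data are
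neither smoothed nor grouped. The first ordinal principal component has a consistent
eigenvalue if and only if the number $m$ of variables that can be extreme simultaneously
does not exceed the population eigenvalue $\lambda$. In particular, the sample monotone
correlation is consistent for normal copulas and inconsistent for $t$ copulas. If
$m<\lambda$, the eigenvalue has a limit distribution at rate $\sqrt n$, without any moment,
density or smoothness condition. Under further regularity conditions the transformations
converge at rate $n^{1/3}$ to independent Chernoff variables. The results extend to
regression and canonical analysis, under a condition on the variables within each group.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X=(X_1,\dots,X_p)$ be a random vector with distribution $P$ and nondegenerate
components, each measured on an ordinal scale. The indices are divided into at least two
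groups $G$. We write $j\sim k$ if $j$ and $k$ are in the same group, so that $j\sim j$. A
\emph{transformation} is a vector $f=(f_1,\dots,f_p)$, where $f_j$ is a function of the $j$th
coordinate. It is \emph{monotone} if each $f_j$ is nondecreasing or nonincreasing. For a
probability measure $Q$ on $\mathbb R^p$, put
\begin{equation}\label{def}
A_Q(f)=\var_Q\Bigl(\sum_jf_j\Bigr),\qquad
B_Q(f)=\sum_G\var_Q\Bigl(\sum_{j\in G}f_j\Bigr),\qquad
\lambda(Q)=\sup_f\frac{A_Q(f)}{B_Q(f)},
\end{equation}
where $f$ runs through the monotone, square integrable transformations with $B_Q(f)>0$. The
data are $n$ independent copies of $X$, with empirical measure $\Pn$. The optimal value
$\lambda=\lambda(P)$ is estimated by $\hat\lambda_n=\lambda(\Pn)$, and the optimal
transformation by a maximizer $\hat f$ for $\Pn$.

This is the one-dimensional solution of ordinal optimal scaling, a method that goes back to
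\cite{kruskal} and is developed in \cite{gifi} and \cite{burg}. It has three familiar
special cases.
\begin{itemize}
\item If $p=2$, then $\lambda-1$ is the monotone correlation of Kimeldorf and Sampson
\cite{ks}.
\item If one group is a response and the other consists of predictors, then $\lambda-1$ is
the largest multiple correlation between the transformed variables. This is the regression
method of \cite{morals}, or the ACE method of \cite{bf} with isotonic regression as smoother.
\item If all groups are singletons, then $\lambda$ is the largest attainable first eigenvalue
of the correlation matrix. This is ordinal principal component analysis
\cite{kshep,gifi}.
\end{itemize}

Distribution theory is available for finite-dimensional problems, such as those with a fixed
number of categories \cite{dassen,deleeuw}. For continuous variables there are results on
estimators that use a smoother or a sieve \cite{bf,burman,koyak}. Some restriction is needed
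there, because the unrestricted sample maximal correlation equals one. Etesami and Gohari
\cite{eg} point out that monotonicity alone makes the sample value nontrivial. To our
knowledge it has remained open whether this value is consistent, even for a bivariate normal
sample, and no rates or limit distributions are known. The closest results are the
consistency theorems in \cite{cb} and \cite{siburg}, for coefficients in which given bounded
functions of one variable are regressed isotonically on the other. In (\ref{def}) all
variables are transformed. The criterion is then not concave, and the transformations can put
all their variance on one observation.

Whether they do so is decided by an integer. Let
\[
V_j(x)=\min\{P(X_j\le x_j),\,P(X_j\ge x_j)\},\qquad V_J=\max_{j\in J}V_j,\qquad V_\emptyset=0 .
\]
Note that $P(V_j\le t)\le2t$.

\begin{definition}
A set $J\subset\{1,\dots,p\}$ is \emph{tail dependent} if
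$\limsup_{t\downarrow0}t^{-1}P(V_J\le t)>0$. The largest cardinality of a tail dependent set
is denoted by $m$.
\end{definition}

For continuous marginals $m\ge1$, and $m=1$ means that every bivariate copula has tail
dependence coefficient zero in its four corners.

Section \ref{sec:char} characterizes each $\hat f_j$ as an isotonic regression of the other
components. In Section \ref{sec:cons} we show that $\hat\lambda_n$ is consistent exactly when
$m\le\lambda$. The main step is that a maximizer with value above $m$ has bounded moments of
all orders. This also gives, in Section \ref{sec:value}, the limit distribution of
$\sqrt n(\hat\lambda_n-\lambda)$ when $m<\lambda$. If the groups are singletons, these two
theorems need no other assumption on $P$.

Section \ref{sec:local} gives the pointwise limit distribution of $\hat f$. The difficulty is
that the cusum diagram of $\hat f_j$ contains the errors of the other components. We treat
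these terms as smooth functionals, by means of an integral equation. This technique was used
by Groeneboom for interval censoring \cite{g96} and for an incubation time model \cite{g22}.
A related oracle property in additive isotonic regression is due to Mammen and Yu \cite{my}.
In Section \ref{sec:normal} we verify the conditions for normal copulas and compare the
estimator with the classical one. The longer proofs are collected in the Appendix.

\section{Characterization of the optimal transformations}\label{sec:char}

We write $A_Q(f,g)$ and $B_Q(f,g)$ for the bilinear forms belonging to (\ref{def}). The
subscript is dropped if $Q=P$ and replaced by $n$ if $Q=\Pn$. Further notation is
\[
R=A/B,\qquad R_n=A_n/B_n,\qquad \Gn=\sqrt n(\Pn-P),\qquad
\langle f,g\rangle=\sum_jPf_jg_j ,
\]
and $\|\cdot\|$ is the $L_2(P)$ norm. Since $A_Q\le pB_Q$, we have $1\le\lambda(Q)\le p$.
We call $f$ \emph{$Q$-standardized} if $Qf_j=0$ for all $j$ and $\sum_jQf_j^2=1$.

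For $Q=\Pn$ the centered group sums range over a finite union of polyhedral cones. So the
supremum is attained, unless all observations coincide, an event of vanishing probability
that we ignore. Throughout, $\hat f$ is any $\Pn$-standardized maximizer. We extend
$\hat f_j$ to a right-continuous step function, with jumps only at observations other than
the smallest. Probabilities and expectations are outer ones where necessary.

\begin{lemma}\label{lem:char}
Let $f$ be a $Q$-standardized maximizer in (\ref{def}), and let $\ell=\lambda(Q)$.
\begin{enumerate}
\item[(i)] If $g$ is square integrable and each $g_j$ is monotone in the same direction as
$f_j$, then $(\ell B_Q-A_Q)(f,g)\ge0$.
\item[(ii)] For each $j$ and each Lipschitz function $\psi$,
\begin{equation}\label{score}
Q\Bigl[\psi(f_j)\Bigl(\sum_kf_k-\ell\sum_{k\sim j}f_k\Bigr)\Bigr]=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
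The quadratic form $\ell B_Q-A_Q$ is nonnegative on the monotone transformations and zero at
$f$. For (i), differentiate it along $f+tg$, $t\ge0$. For (ii), replace $f_j$ by
$f_j+t\psi(f_j)$, which is monotone for small $t$ of either sign.
\end{proof}

Suppose that $\ell>1$, and define
\begin{equation}\label{Z}
Z_j=\sum_{k\ne j}w_{jk}f_k,\qquad
w_{jk}=\begin{cases}1/(\ell-1),&k\not\sim j,\\-1,&k\sim j.\end{cases}
\end{equation}
Then
\begin{equation}\label{formZ}
(\ell B_Q-A_Q)(f,g)=(\ell-1)\sum_jQ[g_j(f_j-Z_j)].
\end{equation}
Hence, if $f_j$ is nondecreasing, Lemma \ref{lem:char} gives for all $x$ and $a$
\begin{equation}\label{cusum}
N_j(x):=Q\bigl[(Z_j-f_j)1_{\{X_j\le x\}}\bigr]\ge0,\qquad
Q\bigl[(Z_j-f_j)1_{\{f_j\le a\}}\bigr]=0 .
\end{equation}
If $f_j$ is nonincreasing, the inequality is reversed. For $Q=\Pn$ we write $\hat Z_j$ and
$\hat w_{jk}$. Thus $\hat f_j$ is the isotonic regression of $\hat Z_j$ on $X_j$, where the
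response $\hat Z_j$ itself depends on the solution.

\section{Consistency of the optimal value}\label{sec:cons}

We impose two conditions within the groups. Both hold automatically if all groups are
singletons.
\begin{enumerate}
\item[(A1)] No two distinct indices of the same group form a tail dependent set.
\item[(A2)] If $f$ is monotone and square integrable and $\sum_{j\in G}f_j$ is almost surely
constant, then so is each $f_j$, $j\in G$.
\end{enumerate}

\begin{theorem}\label{th:cons}
Assume (A1) and (A2). Then, for every $\e>0$,
\[
\Pr\{\lambda-\e\le\hat\lambda_n\le\max(\lambda,m)+\e\}\to1,
\qquad\text{and}\qquad
\limsup_{n\to\infty}\Pr\{\hat\lambda_n\ge m\}>0 .
\]
Consequently $\hat\lambda_n\to\lambda$ in probability if and only if $m\le\lambda$.
\end{theorem}

The proof rests on two lemmas, proved in Sections \ref{app:mom} and \ref{app:emp}. Let $\cO$
be the set of $P$-standardized maximizers of $R$.

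\begin{lemma}\label{lem:mom}
Assume (A1), and let $q\ge2$ and $\e>0$.
\begin{enumerate}
\item[(i)] If $\lambda>m$, then $\sup_{f\in\cO}\sum_jP|f_j|^q<\infty$.
\item[(ii)] $1_{\{\hat\lambda_n\ge m+\e\}}\sum_j\bigl(\Pn|\hat f_j|^q+P|\hat f_j|^q\bigr)=O_p(1)$.
\end{enumerate}
\end{lemma}

For $K\ge1$, let $\cM_K$ be the class of monotone functions $\phi$ of one coordinate with
$P\phi^8\le K^8$. Let $\cS_K$ be the set of $P$-standardized transformations with components
in $\cM_K$. For $f\in\cS_K$, define
\begin{equation}\label{xi}
\xi_f=\frac1{B(f)}\Bigl\{\Bigl(\sum_jf_j\Bigr)^2-R(f)\sum_G\Bigl(\sum_{j\in G}f_j\Bigr)^2\Bigr\}.
\end{equation}
Note that $P\xi_f=0$.

\begin{lemma}\label{lem:emp}
Assume (A2). Then $\cS_K$ is compact in $L_2(P)$, $B$ is bounded away from zero on $\cS_K$, and
\begin{gather}
\sup_{\phi,\chi\in\cM_K}|\Gn(\phi\chi)|=O_p(1),\label{unif}\\
\sup_{f\in\cS_K}\bigl|R_n(f)-R(f)-n^{-1/2}\Gn\xi_f\bigr|=O_p(n^{-1}),\label{expand}\\
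\E\sup_{f,g\in\cS_K,\ \|f-g\|\le\delta}|\Gn(\xi_f-\xi_g)|
\le C_K\Bigl(\sqrt\delta+\frac1{\delta\sqrt n}\Bigr),\qquad\delta>0.\label{modulus}
\end{gather}
\end{lemma}

Let $\tilde f$ be the $P$-standardized version of $\hat f$, so that
$R_n(\tilde f)=\hat\lambda_n$. If the components of $\hat f$ are in $\cM_K$, then
(\ref{unif}) gives
\begin{equation}\label{restand}
P\hat f_j=O_p(n^{-1/2}),\qquad\|\hat f\|^2=1+O_p(n^{-1/2}),\qquad
\|\tilde f-\hat f\|=O_p(n^{-1/2}).
\end{equation}
Combine this with Lemma \ref{lem:mom}(ii). For all $\e,\gamma>0$ there is a $K$ such that,
for large $n$ and outside an event of probability $\gamma$,
\begin{equation}\label{localize}
\hat\lambda_n\ge m+\e\quad\Longrightarrow\quad
\hat f_1,\dots,\hat f_p\in\cM_K\ \text{ and }\ \tilde f\in\cS_K .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:cons}]
For a fixed monotone $f$ with $B(f)>0$ we have $R_n(f)\to R(f)$, which gives the lower bound.
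If $\tilde f\in\cS_K$, then (\ref{unif}) and (\ref{expand}) give
$\hat\lambda_n=R(\tilde f)+O_p(n^{-1/2})\le\lambda+O_p(n^{-1/2})$. The upper bound now follows
from (\ref{localize}).

The second assertion is trivial if $m\le1$. Otherwise take $J$ with $|J|=m$, a constant $c>0$,
and a sequence $t\downarrow0$ along which $P(V_J\le t)\ge ct$. Let $n=\lceil1/t\rceil$.
Consider the event that one observation has $V_J\le t$, while all the others have $V_j>t$ for
every $j\in J$. Its probability is at least
\[
nct(1-2mt)^{n-1}\to ce^{-2m}.
\]
On this event the exceptional observation is strictly smallest or strictly largest in each
coordinate $j\in J$. On the sample, its indicator is therefore a monotone function $f_j$ of
each of these coordinates. Put $f_j=0$ for $j\notin J$. By (A1) the indices of $J$ lie in
different groups, so $R_n(f)=m^2/m=m$.
\end{proof}

\begin{corollary}
Suppose that the monotone correlation of $X_1$ and $X_2$ is less than one. The sample
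monotone correlation is consistent if and only if the pair is not tail dependent. Under tail
dependence it equals one with a probability that does not tend to zero.
\end{corollary}

\begin{example}
A nonsingular bivariate normal distribution is not tail dependent, whereas a nonsingular
bivariate $t$ distribution always is \cite{ems}. To conclude that the estimator is
inconsistent for the latter, we check that its monotone correlation is less than one.

Center $P$ at the origin, and let $P^s$ be the law of $(X_1,\pm X_2)$ with an independent
random sign. The ratio of the densities is bounded, so $P\ge\theta P^s$ for some
$\theta\in(0,1]$. Under $P^s$ only the even parts of $f_1$ and $f_2$ contribute to the
covariance. If a monotone function vanishes at zero, its even part is dominated in absolute
value by its odd part, and so carries at most half of the variance. Since $P$ and $P^s$ have
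the same marginals, the monotone correlation is at most $1-\theta/2$.
\end{example}

\begin{example}
For $p\ge3$ tail dependence need not destroy consistency. Let $X=(Y_1,Y_1,Y_2)$, with singleton
groups, where $(Y_1,Y_2)$ is normal with correlation $r$ and $0<|r|<1$. Then $m=2$, and linear
transformations already give $\lambda\ge(3+\sqrt{1+8r^2})/2>2$.
\end{example}

\subsection{Pooling the extremes}

It is common practice to merge sparse categories before scaling. A very small amount of
merging removes the inconsistency.

\begin{theorem}\label{th:pool}
Let all groups be singletons, and let $k_n\to\infty$ and $k_n/n\to0$. Let $\lambda_n^*$ be the
maximum of $R_n$ over the monotone $f$ for which each $f_j$ is constant on the $k_n$ smallest
and on the $k_n$ largest observations of $X_j$. Then $\lambda_n^*\to\lambda$ in probability,
for every $P$.
\end{theorem}

See Section \ref{app:pool} for the proof.

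\section{Asymptotic distribution of the optimal value and confidence intervals}\label{sec:value}

Strict inequality in the condition for consistency is enough for a limit theorem.

\begin{theorem}\label{th:value}
Assume (A1), (A2) and $m<\lambda$. Then $\cO$ is nonempty, compact in $L_2(P)$ and bounded in
every $L_q(P)$, $q<\infty$. The $L_2(P)$ distance from $\hat f$ to $\cO$ tends to zero in
probability, and
\[
\sqrt n(\hat\lambda_n-\lambda)=\sup_{f\in\cO}\Gn\xi_f+o_p(1)
\stackrel d\longrightarrow\max_{f\in\cO}\mathbb G(f),
\]
where $\mathbb G$ is a continuous centered Gaussian process with covariance $P\xi_f\xi_g$. If
$\cO=\{f_0,-f_0\}$, the limit is $N(0,P\xi_{f_0}^2)$.
\end{theorem}

The proof is in Section \ref{app:value}. For the monotone correlation $\rho=\lambda-1$, with
optimal scores $g_1$ and $g_2$ of mean zero and variance one, (\ref{xi}) becomes
$g_1g_2-\frac12\rho(g_1^2+g_2^2)$. This is the influence function of Pearson's coefficient
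for known scores.

Suppose that $\cO=\{\pm f_0\}$ and $P\xi_{f_0}^2>0$. Let $\hat\xi$ be (\ref{xi}) with
$\hat f$, $B_n$ and $R_n$ in place of $f$, $B$ and $R$. Then
\[
\hat\lambda_n\pm z_{\alpha/2}\bigl(\Pn\hat\xi^2/n\bigr)^{1/2}
\]
has asymptotic coverage $1-\alpha$, where $z_{\alpha/2}$ is the upper normal quantile. Indeed,
with the right sign of $\hat f$, Theorem \ref{th:value} and (\ref{unif}) give
$\Pn(\hat f_j-f_{0j})^2=o_p(1)$. Lemma \ref{lem:mom} and H\"older's inequality then give
$\Pn(\hat f_j-f_{0j})^4=o_p(1)$, and hence $\Pn\hat\xi^2\to P\xi_{f_0}^2$ in probability.

\begin{remark}
The theorem does not extend to $m=\lambda$. For two independent uniform variables,
$m=\lambda=1$. After multiplication by $\sqrt n$, the sample correlations of
$1_{\{X_1\le u\}}$ and $1_{\{X_2\le1/2\}}$ converge, for finitely many $u$ jointly, to a
Brownian bridge divided by $\sqrt{u(1-u)}$. This process is unbounded, so
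$\sqrt n(\hat\lambda_n-1)\to\infty$ in probability.
\end{remark}

\section{Asymptotic distribution of the transformations}\label{sec:local}

Now let the marginals be continuous. Since the method uses only ranks, we take them to be
uniform on $(0,1)$. We assume (A1), (A2) and $m<\lambda$, so that $\lambda>1$. From here on,
$Z_j$, $w_{jk}$ and $N_j$ refer to $Q=P$ and $f=f_0$, where $f_0$ is as in the first of the
following conditions.
\begin{enumerate}
\item[(B1)] $\cO=\{\pm f_0\}$, and no component of $f_0$ is zero. There is a $\kappa>0$ such
that $\lambda-R(f)\ge\kappa\|f-f_0\|^2$ for all monotone $P$-standardized $f$ in a
neighborhood of $f_0$.
\item[(B2)] $N_j$ has no zeros on any open interval where $f_{0j}$ is constant.
\end{enumerate}
These are the usual second order and strict complementarity conditions for a constrained
maximum. The transformation $f_0$ may be unbounded and may have flat parts, and it need not
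be optimal among nonmonotone transformations. At a point $t_j\in(0,1)$ we use a local
condition.
\begin{enumerate}
\item[(C)] The function $f_{0j}$ is strictly monotone near $t_j$ and has a nonzero derivative
at $t_j$. The variance $\sigma_j^2(x)=\var(Z_j\mid X_j=x)$ is positive and continuous at
$t_j$. For $k\ne j$ and $x$ near $t_j$, the law of $X_k$ given $X_j=x$ has a density
$c_{jk}(x,\cdot)\in L_2(0,1)$, and $x\mapsto c_{jk}(x,\cdot)$ is $L_2$-continuous at $t_j$.
\end{enumerate}

\begin{theorem}\label{th:local}
In this setting, assume (B1) and (B2), and choose the sign of $\hat f$ so that
$\langle\hat f,f_0\rangle\ge0$.
\begin{enumerate}
\item[(i)] $\|\hat f-f_0\|=O_p(n^{-1/3})$ and $\hat\lambda_n=R_n(f_0)+O_p(n^{-2/3})$.
\item[(ii)] If (C) holds at $t_j$ for all $j$ in a set $J_0$, then, jointly for $j\in J_0$,
\[
n^{1/3}\{\hat f_j(t_j)-f_{0j}(t_j)\}\stackrel d\longrightarrow
\bigl|4\sigma_j^2(t_j)f_{0j}'(t_j)\bigr|^{1/3}\zeta_j .
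\]
Here $\zeta_j=\operatorname{argmin}_u\{W_j(u)+u^2\}$, and the $W_j$ are independent standard
two-sided Brownian motions.
\end{enumerate}
\end{theorem}

So $\hat f_j$ has the limit distribution that it would have if $\lambda$ and the other
transformations were known. The proof occupies Sections \ref{app:int} and \ref{app:local},
and its main point is as follows. Over an interval of length $n^{-1/3}$, the noise in the
cusum diagram of $\hat Z_j$ has order $n^{-2/3}$. The error of $\hat f_k$ contributes a term
of the size of
\[
n^{-1/3}\int c_{jk}(t_j,y)\{\hat f_k(y)-f_{0k}(y)\}\,dy .
\]
Part (i) only bounds this by $O_p(n^{-2/3})$. We show that every fixed linear functional of
$\hat f-f_0$ is $o_p(n^{-1/3})$, so that the term is negligible.

\section{Comparison with normal theory}\label{sec:normal}

Let $X_j=\Phi(Y_j)$, where $Y$ is centered normal with unit variances and nonsingular
correlation matrix $\Sigma$. Let $\Sigma_0$ be $\Sigma$ with the entries between different
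groups replaced by zero. Suppose that the largest eigenvalue $\lambda_1$ of
$\Sigma_0^{-1}\Sigma$ is simple, with a unit eigenvector $v$ that has no zero entries. The
trace of this matrix is $p$, so $\lambda_1>1=m$. Conditions (A1) and (A2) hold.

Expand a centered transformation in normalized Hermite polynomials, as
$f_j=\sum_{l\ge1}\beta_{lj}H_l(Y_j)$. With $\circ$ denoting the entrywise product,
\[
(\lambda_1B-A)(f)=\sum_{l\ge1}\beta_l^\top D_l\beta_l,\qquad
D_1=\lambda_1\Sigma_0-\Sigma,\qquad D_l=D_{l-1}\circ\Sigma .
\]
The matrix $D_1$ is positive semidefinite, with kernel spanned by $v$. If $\mu$ is the
smallest eigenvalue of $\Sigma$, Schur's product theorem gives
$D_l\succeq\mu(\lambda_1-1)I$ for all $l\ge2$. Hence $\lambda=\lambda_1$ and
$\cO=\{\pm f_0\}$, with $f_{0j}=v_j\Phi^{-1}$. Moreover, for some $c>0$ and all standardized
$f$ with $\langle f,f_0\rangle\ge0$,
\[
(\lambda B-A)(f)\ge c\,(1-\langle f,f_0\rangle^2)\ge\tfrac12c\,\|f-f_0\|^2 .
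\]
This gives (B1). Condition (B2) is void, and (C) holds at every point by the form of the
normal conditional densities.

By Theorem \ref{th:local}(i), $\hat\lambda_n$ differs by $O_p(n^{-2/3})$ from the classical
eigenvalue computed from the unobserved sample of $Y$, because that eigenvalue is
$R_n(f_0)+O_p(n^{-1})$. For $p=2$, correlation $r\ne0$ and $v_1=1/\sqrt2$, we find
\[
\sqrt n(\hat\lambda_n-1-|r|)\stackrel d\longrightarrow N\bigl(0,(1-r^2)^2\bigr),\qquad
n^{1/3}\bigl\{\sqrt2\hat f_1(\Phi(y))-y\bigr\}\stackrel d\longrightarrow
\Bigl\{\frac{4(1-r^2)}{r^2\Phi'(y)}\Bigr\}^{1/3}\zeta_1 .
\]
The variance $(1-r^2)^2$ is the information bound of the normal copula model \cite{kw}. The
sample monotone correlation attains it without making use of that model.

\section{Conclusion}

Under (A1) and (A2), monotonicity alone makes optimal scaling consistent precisely when
$m\le\lambda$. When $m<\lambda$ the optimal value converges at rate $\sqrt n$, and in regular
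cases the transformations have Chernoff limits. For monotone correlation and principal
components, pooling a slowly growing number of extremes gives consistency for every
distribution.

The results concern global maximizers and one-dimensional solutions. We have not studied the
convergence of alternating least squares algorithms, solutions with several components, or
tail dependence within a group. The limit distribution for $m=\lambda$ also remains open.

\section{Appendix}

\subsection{Moment bounds for the maximizers}\label{app:mom}

We prove Lemma \ref{lem:mom}. We may assume that $m<p$ and $\e\le1$. Let $\mathcal J$ consist
of all index sets of size $m+1$ and all pairs within a group. None of these is tail
dependent, so
\[
\omega(s):=\max_{J\in\mathcal J}\ \sup_{0<t\le s}t^{-1}P(V_J\le t)\to0,\qquad s\downarrow0 .
\]
By a \emph{half-line} we mean a set that restricts one coordinate to an open or closed
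half-line; the empty set and the whole space are included. A \emph{tail set} $E_j$ is a union
of two half-lines in coordinate $j$. We say that $Q$ has property $T(\eta,\delta)$ if
\[
Q\Bigl(\bigcap_{j\in J}E_j\Bigr)\le\eta\max_{j\in J}Q(E_j)
\]
for all $J\in\mathcal J$ and all tail sets with $\max_{j\in J}Q(E_j)\le\delta$.

\begin{lemma}\label{lem:det}
There are $\eta>0$ and $C<\infty$, depending only on $p$, $q$ and $\e$, for which the following
holds. If $Q$ has property $T(\eta,\delta)$ and $\ell=\lambda(Q)\ge m+\e$, then every
$Q$-standardized maximizer satisfies $\sum_jQ|f_j|^q\le C\delta^{-q/2}$.
\end{lemma}

\begin{proof}
We test (\ref{score}) against a truncated power, a device familiar from elliptic equations
\cite{bk}. For $L>0$ let
\[
\psi(t)=t\min(|t|,L)^{q-2},\qquad\Psi(t)=t\psi(t),\qquad S=\sum_jQ\Psi(f_j)<\infty .
\]
On $(0,\infty)$ the ratio $\psi(t)/t$ is nondecreasing, and $\Psi(ct)\le c^q\Psi(t)$ for
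$c\ge1$. Let $0<\theta<1$. By distinguishing the cases $s\le\theta t$ and $s>\theta t$, we get
\begin{equation}\label{young}
t\psi(s)\le s\psi(t)\le\theta\Psi(t)+\theta^{-q}\Psi(s),\qquad0\le s\le t .
\end{equation}

Let $\mu_J=\min_{j\in J}|f_j|$. The set $\{|f_j|>t\}$ is a tail set, and its measure is at most
$\delta$ if $t\ge\delta^{-1/2}$. Therefore, for $J\in\mathcal J$,
\begin{equation}\label{minJ}
Q\Psi(\mu_J)=\int_0^\infty\Psi'(t)\,Q(\mu_J>t)\,dt\le\delta^{-q/2}+\eta S .
\end{equation}

Summing (\ref{score}) over $j$ gives
\begin{equation}\label{summed}
\ell S=\sum_{j,k}Q[\psi(f_j)f_k]-\ell\sum_{j\sim k,\ j\ne k}Q[\psi(f_j)f_k].
\end{equation}
Let $y_1\ge\dots\ge y_p$ be the ordered values of $|f_1|,\dots,|f_p|$. The integrand of the
first sum is at most $\sum_{a,b}\psi(y_a)y_b$. By Chebyshev's sum inequality, the terms with
$a,b\le m$ add up to at most $m\sum_a\Psi(y_a)$. Also, $y_{m+1}$ is the maximum of the $\mu_J$
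with $|J|=m+1$. So by (\ref{young}) each remaining term is at most
\[
\theta\Psi(y_1)+\theta^{-q}\sum_{J\in\mathcal J}\Psi(\mu_J).
\]
The same bound holds for each $|\psi(f_j)f_k|$ in the second sum. Since $\ell\le p$,
(\ref{minJ}) and (\ref{summed}) yield
\[
\e S\le(\ell-m)S\le2p^3\bigl\{\theta S+2^p\theta^{-q}(\delta^{-q/2}+\eta S)\bigr\}.
\]
Take $\theta=\e/(8p^3)$ and $\eta=2^{-p}\theta^{q+1}$. The terms containing $S$ on the right
then add up to $\e S/2$. Thus $S\le C\delta^{-q/2}$, and we let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
On a tail set $E_j$ we have $V_j\le P(E_j)$. With $s=\max_{j\in J}P(E_j)$, this gives
$P(\bigcap_JE_j)\le P(V_J\le s)\le s\omega(s)$. So $P$ has property $T(\eta,\delta)$ for small
$\delta$, and (i) follows from Lemma \ref{lem:det}.

Let $\Gamma_n$ be the uniform empirical distribution function. Both $\sup_{t>0}\Gamma_n(t)/t$
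and the supremum of $t/\Gamma_n(t)$ over the $t\le1$ with $\Gamma_n(t)>0$ are $O_p(1)$; see
\cite[Chapters 9 and 10]{sw}. By the quantile transformation there is therefore a
$\Lambda_n=O_p(1)$ such that
\begin{equation}\label{ratio}
\Lambda_n^{-1}\Pn(E)\le P(E)\le\Lambda_n\Pn(E),\qquad
\Pn(V_J\le t)\le\Lambda_nP(V_J\le t),
\end{equation}
for all half-lines $E$ that contain an observation, and all $J$ and $t$.

An observation in a tail set $E_j$ thus has $V_j\le\Lambda_n\Pn(E_j)$. With
$s=\max_{j\in J}\Pn(E_j)\le\delta$,
\[
\Pn\Bigl(\bigcap_{j\in J}E_j\Bigr)\le\Pn(V_J\le\Lambda_ns)\le\Lambda_n^2\,\omega(\Lambda_n\delta)\,s .
\]
For small $\delta$, then, $\Pn$ has property $T(\eta,\delta)$ with probability as close to one
as we wish. Lemma \ref{lem:det} bounds $\Pn|\hat f_j|^q$. Finally, each set
$\{\pm\hat f_j>t\}$ is empty or is a half-line containing an observation. Hence
$P|\hat f_j|^q\le\Lambda_n\Pn|\hat f_j|^q$.
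\end{proof}

\subsection{The empirical process of products}\label{app:emp}

We use three results from \cite{vw}. Write $N_{[\,]}$ for $L_2$ bracketing numbers and
$\mathcal I(\sigma)=\int_0^\sigma\{1+\log N_{[\,]}(u)\}^{1/2}du$.
\begin{itemize}
\item For monotone functions with values in $[0,1]$, $\log N_{[\,]}(u)\le C/u$ under every
probability measure (Theorem 2.7.5).
\item For a class bounded by $M$, with $L_2$ norms at most $\sigma$, the expected supremum of
$|\Gn|$ is at most $C\{\mathcal I(\sigma)+M\mathcal I(\sigma)^2/(\sigma^2\sqrt n)\}$
(Lemma 3.4.2).
\item For a class with envelope $F$, it is at most $C\mathcal I(\|F\|)$ (Theorem 2.14.2).
\end{itemize}

\begin{lemma}\label{lem:prod}
Fix coordinates $j$ and $k$, possibly equal, a Borel set $E$, and $\delta>0$. Then
\[
\E\sup\bigl|\Gn[(\phi-\phi')\chi1_E]\bigr|\le
C_KP(E)^{1/32}\Bigl(\sqrt\delta+\frac1{\delta\sqrt n}\Bigr).
\]
The supremum is over functions $\phi,\phi'\in\cM_K$ of coordinate $j$ with
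$\|\phi-\phi'\|\le\delta$, and functions $\chi\in\cM_K$ of coordinate $k$.
\end{lemma}

\begin{proof}
By monotonicity, $|\phi|\ge|\phi(x)|$ on one of the two closed half-lines that start at $x$.
Hence
\begin{equation}\label{envelope}
|\phi|\le KV_j^{-1/8}.
\end{equation}
For $l\ge1$ let $\Omega_l=E\cap\{2^{-l}<\min(V_j,V_k)\le2^{1-l}\}$. These sets partition $E$
up to a null set, and $\pi_l=P(\Omega_l)\le\min\{P(E),2^{3-l}\}$. On $\Omega_l$ the three
functions are bounded by $b_l=K2^{l/8}$.

Consider the class of functions $(\phi-\phi')\chi1_{\Omega_l}$. It has envelope
$2b_l^21_{\Omega_l}$, of norm $a_l=2b_l^2\pi_l^{1/2}$, and its members have norm at most
$b_l\delta$. The entropy bound, applied to the conditional law given $\Omega_l$, shows that
$\log N_{[\,]}(u)\le Ca_l/u$. So $\mathcal I(\sigma)\le C\sqrt{a_l\sigma}$ for $\sigma\le a_l$.
Use the first maximal inequality if $b_l\delta\le a_l$, and the second otherwise. In both
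cases the expected supremum is at most
\[
C\Bigl\{\sqrt{a_lb_l\delta}+\frac{a_lb_l}{\delta\sqrt n}\Bigr\}.
\]
Now
\[
a_lb_l=2K^32^{3l/8}\pi_l^{7/16}\pi_l^{1/16}\le C_K2^{-l/16}P(E)^{1/16},
\]
and summation over $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:emp}]
The envelope (\ref{envelope}) is square integrable. Compactness of $\cS_K$ follows from
Helly's theorem, dominated convergence and Fatou's lemma. By (A2), $B$ is positive on $\cS_K$,
and hence bounded away from zero.

Lemma \ref{lem:prod}, with $\phi'=0$ and $\delta=K$, gives (\ref{unif}), with bounded
expectation. Taking $\chi=1$, we see that the squared sample means of the components of
$f\in\cS_K$ are uniformly $O_p(n^{-1})$. Therefore, uniformly on $\cS_K$,
\[
A_n(f)-R(f)B_n(f)=B(f)\,n^{-1/2}\Gn\xi_f+O_p(n^{-1}),\qquad B_n(f)=B(f)+O_p(n^{-1/2}).
\]
Division gives (\ref{expand}).

Finally, $\xi_f$ is a linear combination of the products $f_jf_k$, with coefficients that are
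Lipschitz functions of $f\in\cS_K$. The change in the coefficients contributes at most
$C_K\min(\delta,2)$ to the left side of (\ref{modulus}). To the rest we apply Lemma
\ref{lem:prod}, writing $f_jf_k-g_jg_k=(f_j-g_j)f_k+(f_k-g_k)g_j$.
\end{proof}

\subsection{Proof of Theorem \ref{th:pool}}\label{app:pool}

A monotone square integrable function can be approximated in $L_2(P)$ by monotone functions
that are constant on a lower and on an upper half-line of positive probability. Since
$k_n/n\to0$, such functions are admissible with probability tending to one. Thus
$\lambda_n^*\ge\lambda-o_p(1)$.

For the upper bound, consider intersections $E\cap E'$ of half-lines with $P(E)\le s$. They
form a Vapnik--Chervonenkis class whose union has probability at most $2ps$. By
\cite[Theorem 2.14.1]{vw}, the expected supremum of $|\Pn-P|$ over this class is at most
$C\sqrt{s/n}$. Let $s_n=\sqrt{k_n}/n$. Divide this bound by $s$ and sum over $s=2^is_n$,
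$i\ge0$. We obtain an $\e_n=O_p(k_n^{-1/4})$ such that
\[
|(\Pn-P)(E\cap E')|\le\e_n\min\{P(E),P(E')\}\qquad\text{if }P(E),P(E')\ge s_n .
\]

Extend a maximizer to step functions as in Section \ref{sec:char}, and center it under $P$.
Let each of $\phi$ and $\chi$ be the positive part of a component, the negative part of a
component, or the constant one. Their nonempty upper level sets are half-lines with at least
$k_n$ observations. By (\ref{ratio}), with probability tending to one, all these sets have
probability at least $s_n$. Then
\[
|(\Pn-P)\phi\chi|\le\e_n\int_0^\infty\!\!\int_0^\infty\min\{P(\phi>s),P(\chi>t)\}\,ds\,dt
\le\e_n\|\phi\|\,\|\chi\|,
\]
because the double integral is the expected product of comonotone copies of $\phi$ and
$\chi$. At the maximizer, $A_n-A$ and $B_n-B$ are therefore $o_p(1)B$. Hence
$\lambda_n^*\le\lambda+o_p(1)$. \qed

\subsection{Proof of Theorem \ref{th:value}}\label{app:value}

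By Theorem \ref{th:cons}, $\hat\lambda_n\to\lambda>m$ in probability. By (\ref{localize}) we
may, at the cost of an arbitrarily small probability, assume that $\hat f_j\in\cM_K$ and
$\tilde f\in\cS_K$ for a fixed $K$. We do so here and in the next two sections. By Lemma
\ref{lem:mom}(i) we may also assume that $\cO\subset\cS_K$.

Lemma \ref{lem:emp} gives $R(\tilde f)\to\lambda$. Since $R$ is continuous on the compact set
$\cS_K$, it attains the value $\lambda$ there. So $\cO$ is nonempty and compact, and the
distance from $\tilde f$ to $\cO$ tends to zero. By (\ref{restand}) the same holds for
$\hat f$.

We have $R_n(f)\le\hat\lambda_n=R_n(\tilde f)$ for $f\in\cO$, and $R(\tilde f)\le\lambda$.
Hence (\ref{expand}) gives
\[
\sup_{f\in\cO}\Gn\xi_f-o_p(1)\le\sqrt n(\hat\lambda_n-\lambda)\le\Gn\xi_{\tilde f}+o_p(1).
\]
By (\ref{modulus}) the process $f\mapsto\Gn\xi_f$ is asymptotically equicontinuous on $\cS_K$.
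So the right side is at most $\sup_{f\in\cO}\Gn\xi_f+o_p(1)$. Equicontinuity, compactness and
the multivariate central limit theorem also give weak convergence of the process to
$\mathbb G$. \qed

\subsection{The integral equation and smooth functionals}\label{app:int}

Let $D=\lambda B-A$ and $h=\hat f-f_0$. We begin with the rate.

\begin{proof}[Proof of Theorem \ref{th:local}(i)]
Apply (\ref{modulus}) with $\delta=2^in^{-1/3}$, $i\ge0$. This gives
\[
\E\sup_{f\in\cS_K}\frac{|\Gn(\xi_f-\xi_{f_0})|}{\|f-f_0\|+n^{-1/3}}
\le C\sum_{i\ge0}\frac{2^{i/2}n^{-1/6}}{2^in^{-1/3}}=O(n^{1/6}).
\]
Theorem \ref{th:value} shows that $\tilde f\to f_0$. From (B1), (\ref{expand}) and
$R_n(\tilde f)\ge R_n(f_0)$ we get
\[
\kappa\|\tilde f-f_0\|^2\le\lambda-R(\tilde f)
\le n^{-1/2}\Gn(\xi_{\tilde f}-\xi_{f_0})+O_p(n^{-1})
=O_p(n^{-1/3})\bigl(\|\tilde f-f_0\|+n^{-1/3}\bigr).
\]
So $\|\tilde f-f_0\|=O_p(n^{-1/3})$, and every term in this display is $O_p(n^{-2/3})$. Both
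assertions now follow from (\ref{restand}) and (\ref{expand}).
\end{proof}

The last display also shows that $D(\hat f)=O_p(n^{-2/3})$. Since $D(f_0)=0$, we have
$D(\hat f)=2D(f_0,\hat f)+D(h)$, and thus
\begin{equation}\label{slack}
D(f_0,\hat f)=O_p(n^{-2/3}).
\end{equation}
With probability tending to one, $\hat f_j$ and $f_{0j}$ have positive covariance under $P$.
They are then monotone in the same direction, which we assume from now on.

\begin{lemma}\label{lem:smooth}
Under the conditions of Theorem \ref{th:local}, $\langle g,h\rangle=o_p(n^{-1/3})$ for every
square integrable transformation $g$.
\end{lemma}

\begin{proof}
Since $\|h\|=O_p(n^{-1/3})$, the $g$ with this property form a closed linear space
$\mathcal G$. Let $H$ be the space of centered square integrable $v$ that are orthogonal to
$f_0$ and for which each $v_j$ is a function of $f_{0j}$. We show that $\mathcal G$ contains
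$H^\perp$ and then that it contains $H$.

\emph{The space $H^\perp$.} It is the closed span of the constant transformations, of $f_0$,
and of the $g$ whose only nonzero component $g_j$ has integral zero and is supported on a
compact interval $[a,b]$ in the interior of a flat part of $f_{0j}$. The constants and $f_0$
are in $\mathcal G$, by (\ref{restand}) and the identity
$2\langle f_0,h\rangle=\|\hat f\|^2-1-\|h\|^2$. Next, (\ref{formZ}) gives
\[
D(f_0,\hat f)=(\lambda-1)\sum_j\sum_xN_j(x)\{\hat f_j(x)-\hat f_j(x-)\},
\]
and all terms are nonnegative by (\ref{cusum}). By (B2) and continuity, $|N_j|$ is bounded
away from zero on $[a,b]$. So (\ref{slack}) shows that $\hat f_j$, and hence $h_j$, varies by
$O_p(n^{-2/3})$ on $[a,b]$. For the last kind of $g$, therefore,
$\langle g,h\rangle=O_p(n^{-2/3})$.

\emph{The integral equation.} For centered $v$ we have $D(u,v)=\langle u,Tv\rangle$ for all
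$u$, where $T$ is the bounded operator
\[
(Tv)_j(x)=(\lambda-1)\Bigl\{v_j(x)-\sum_{k\ne j}w_{jk}\E[v_k(X_k)\mid X_j=x]\Bigr\}.
\]
Let $\Pi$ be the orthogonal projection on $H$. We claim that for every $g\in H$ the equation
\begin{equation}\label{inteq}
\Pi Tv=g
\end{equation}
has a solution $v\in H$.

Let $H'$ consist of the $v\in H$ of the form $\psi(f_0)=(\psi_j(f_{0j}))_j$ with Lipschitz
$\psi_j$. It is dense in $H$, because subtracting constants and a multiple of $f_0$ preserves
this form. For $v\in H'$ and small $t$, the transformation $f_0+tv$ is monotone. Moreover
$D(f_0,v)=0$ by (\ref{score}), so
\[
\lambda-R(f_0+tv)=t^2D(v)/B(f_0+tv).
\]
Standardize $f_0+tv$, use (B1), and let $t\to0$. We find $D(v)\ge\kappa B(f_0)\|v\|^2$. This
extends to $H$ by continuity. The self-adjoint operator $\Pi T$ on $H$ is therefore
invertible, which proves the claim.

\emph{The space $H$.} Let $v=\psi(f_0)\in H'$, with Lipschitz constant $L$. The
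transformations $L\hat f\pm\psi(\hat f)$ are monotone in the same directions as $f_0$. By
Lemma \ref{lem:char}(i) and (\ref{slack}),
\[
|D(f_0,\psi(\hat f))|\le LD(f_0,\hat f)=O_p(n^{-2/3}).
\]
On the other hand, $(\hat\lambda_nB_n-A_n)(\hat f,\psi(\hat f))=0$ by (\ref{score}). Each
$\psi_j(\hat f_j)$ is a difference of two members of a fixed class $\cM_{K'}$. So (\ref{unif})
and Theorem \ref{th:value} give $D(\hat f,\psi(\hat f))=O_p(n^{-1/2})$. Subtracting, and using
$\|\psi(\hat f)-v\|\le L\|h\|$, we obtain
\[
\langle h,Tv\rangle=D(h,\psi(\hat f))+O(\|h\|^2)=O_p(n^{-1/2}).
\]
Thus $Tv\in\mathcal G$ for all $v\in H'$, and for all $v\in H$ because $\mathcal G$ is closed.
If $v$ solves (\ref{inteq}), then $g-Tv\in H^\perp\subset\mathcal G$. Hence
$g\in\mathcal G$.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}(ii)}\label{app:local}

Fix $j\in J_0$. We may assume that $f_{0j}$ is nondecreasing; otherwise we change the signs of
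$f_{0j}$, $\hat f_j$, $Z_j$ and $\hat Z_j$. Let $a=f_{0j}(t_j)$, $b=f_{0j}'(t_j)$ and
$a_n=a+zn^{-1/3}$, with $z\in\mathbb R$. Define
\[
I_u=1_{\{X_j\le t_j+u\}}-1_{\{X_j\le t_j\}},\qquad M_n(u)=\Pn[(\hat Z_j-a_n)I_u].
\]

\emph{The switch relation} (see \cite{gj}). Let $t_j+\tau_n$ be the largest observation of
$X_j$ at which $\hat f_j\le a_n$. For each small $s>0$, monotonicity and $L_2$ convergence give
$\hat f_j(t_j-s)<a_n<\hat f_j(t_j+s)$ with probability tending to one. So $\tau_n$ exists with
probability tending to one, and $\tau_n=o_p(1)$. By (\ref{cusum}), for all $x$,
\[
\Pn(\hat Z_j-a_n)1_{\{X_j\le x\}}\ge\Pn(\hat f_j-a_n)1_{\{X_j\le x\}}
\ge\Pn(\hat f_j-a_n)1_{\{\hat f_j\le a_n\}}=\Pn(\hat Z_j-a_n)1_{\{X_j\le t_j+\tau_n\}} .
\]
Hence $\tau_n$ minimizes $M_n$. If $t_j-d_n$ is the last observation not exceeding $t_j$, then
$d_n=O_p(n^{-1})$ and
\begin{equation}\label{switch}
\hat f_j(t_j)\le a_n\iff\tau_n\ge-d_n .
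\end{equation}

\emph{Expansion of $M_n$.} Put $e_k=\hat w_{jk}\hat f_k-w_{jk}f_{0k}$. Since
$\hat w_{jk}-w_{jk}=O_p(n^{-1/2})$, part (i) and Lemma \ref{lem:smooth} give
\begin{equation}\label{ek}
\|e_k\|=O_p(n^{-1/3}),\qquad\int c_{jk}(t_j,y)e_k(y)\,dy=o_p(n^{-1/3}).
\end{equation}
Uniformly in $u$,
\begin{equation}\label{four}
M_n(u)=P(Z_j-a_n)I_u+(\Pn-P)(Z_j-a)I_u+\sum_{k\ne j}Pe_kI_u+\sum_{k\ne j}(\Pn-P)e_kI_u+O_p(n^{-5/6}).
\end{equation}
We study the four terms on a small fixed interval $|u|\le u_0$, and on the shrinking interval
$|u|\le Un^{-1/3}$, where $U$ is any fixed number.

By (\ref{cusum}), $\E[Z_j\mid f_{0j}]=f_{0j}$. Since $f_{0j}$ is strictly increasing near
$t_j$, we have $\E[Z_j\mid X_j=x]=f_{0j}(x)$ for almost all $x$ near $t_j$. So the first term
is
\[
\tfrac12bu^2+o(u^2)-zn^{-1/3}u .
\]

By (C), Lemma \ref{lem:mom}(i) and the Cauchy--Schwarz inequality, $\E[Z_j^4\mid X_j=x]$ is
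bounded near $t_j$. The functions $(Z_j-a)I_u$, $|u|\le s$, thus form a Vapnik--Chervonenkis
class whose envelope has second and fourth moments of order $s$. For such classes,
\cite[Lemma 4.1]{kp} bounds the second term in absolute value by $\e u^2+O_p(n^{-2/3})$ on
$|u|\le u_0$, for every $\e>0$. The central limit theorem for changing classes
\cite[Theorem 2.11.22]{vw} gives
\begin{equation}\label{BM}
n^{2/3}(\Pn-P)(Z_j-a)I_{un^{-1/3}}\stackrel d\longrightarrow\sigma_j(t_j)W_j(u)
\end{equation}
in the topology of uniform convergence on compacta. Here the fourth moment bound gives the
Lindeberg condition, and the covariances converge because $\sigma_j^2$ is continuous at $t_j$.

For the third term, write
\[
Pe_kI_u=\int_{t_j}^{t_j+u}\!\!\int c_{jk}(x,y)e_k(y)\,dy\,dx .
\]
By (\ref{ek}), this is $|u|\,O_p(n^{-1/3})$ on the fixed interval. Replacing $x$ by $t_j$
changes the inner integral by at most
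$\|c_{jk}(x,\cdot)-c_{jk}(t_j,\cdot)\|\,\|e_k\|$. By (C) and (\ref{ek}), the third term is
therefore $o_p(n^{-2/3})$ on the shrinking interval.

In the fourth term, both $e_k$ and $I_u$ are differences of members of a fixed class
$\cM_{K'}$. Lemma \ref{lem:prod}, with $\delta$ a large multiple of $n^{-1/3}$, shows that this
term is $O_p(n^{-2/3})$, uniformly in $u$. On the shrinking interval we can take
$E=\{|X_j-t_j|\le Un^{-1/3}\}$ in that lemma, which gives $o_p(n^{-2/3})$.

\emph{The limit.} For small $u_0$, the bounds on the fixed interval give
\[
0=M_n(0)\ge M_n(\tau_n)\ge\tfrac14b\tau_n^2-|\tau_n|\,O_p(n^{-1/3})-O_p(n^{-2/3}).
\]
Hence $n^{1/3}\tau_n=O_p(1)$. The bounds on the shrinking interval give
\[
n^{2/3}M_n(un^{-1/3})\stackrel d\longrightarrow\sigma_j(t_j)W_j(u)+\tfrac12bu^2-zu .
\]

This convergence is joint in $j\in J_0$, with a separate $z$ for each $j$ and with independent
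$W_j$. Indeed, by (C), two coordinates both fall in their shrinking intervals with probability
$O(n^{-1/3}n^{-1/6})$. By H\"older's inequality, the covariance between two of the processes
(\ref{BM}) is then $O(n^{1/3}n^{-1/12}n^{-1/12}n^{-1/4})$, which tends to zero.

The limit process is continuous and has an almost surely unique minimizer \cite{kp}. By
translation and Brownian scaling, that minimizer is distributed as
$z/b+\{2\sigma_j(t_j)/b\}^{2/3}\zeta_j$. Tight minimizers of processes that converge to such a
limit converge to its minimizer \cite[Theorem 3.2.2]{vw}. We apply this to the sum of the
processes over $j\in J_0$, each with its own argument. By (\ref{switch}), and jointly in $j$,
\[
\Pr\bigl\{n^{1/3}(\hat f_j(t_j)-a)\le z\bigr\}\to
\Pr\bigl\{-(4\sigma_j^2(t_j)b)^{1/3}\zeta_j\le z\bigr\}.
\]
The result follows because the $\zeta_j$ are independent and symmetric. \qed

\end{document}
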